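\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\txi}{\tilde\xi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The open TQ relation from a first-order system]{Baxter's TQ relation for the open XXZ chain from a first-order system}
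\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the TQ relation of Vlaar and Weston for the open XXZ spin chain with diagonal boundaries.
We show that their Q-operator is one component of a solution of a first-order $q$-difference system, whose matrix is Sklyanin's double-row monodromy matrix.
Eliminating the other component by means of the Sklyanin determinant gives the TQ relation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Baxter's method \cite{Ba72} for finding the spectrum of a transfer matrix $\mc T(z)$ rests on a second operator $\mc Q(z)$, for which $\mc T(z)\mc Q(z)$ is a linear combination of $\mc Q(qz)$ and $\mc Q(q^{-1}z)$ with scalar coefficients.
Since the work of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ97,BLZ99}, such operators have usually been built as traces over an oscillator space $W$.

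For open chains in the sense of Sklyanin \cite{Sk88}, an oscillator construction was given by Frassek and Sz\'ecs\'enyi \cite{FSz15} for the XXX model, and by Baseilhac and Tsuboi \cite{BTs18} and Vlaar and Weston \cite{VW20} for the XXZ model.
The TQ relation in the XXZ case is the main theorem of \cite{VW20}.
Tsuboi \cite{Ts21} later lifted it to a universal relation in $U_q(\widehat{\mathfrak{sl}}_2)$, and Cooper, Vlaar and Weston \cite{CVW23} revisited its boundary ingredients using a universal K-matrix.

The existing derivations share one plan.
Crossing unitarity of the L-operator turns the product of $\mc Q(z)$ and $\mc T(z)$ into a single trace over $W\ot\C^2$.
Every factor under this trace is shown to be block triangular, both diagonal blocks are identified, and the trace is split in two.
In \cite{VW20} this takes a short exact sequence and six fusion relations: two in the bulk and two at each boundary.

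In this paper we avoid the trace over $W\ot \C^2$ altogether.
To see the idea, ignore the boundaries for a moment.
Suppose that $Q$ has a companion $P$ such that
\[
M(z)\begin{pmatrix}Q(z)\\P(z)\end{pmatrix}=\begin{pmatrix}Q(q^{-1}z)\\P(q^{-1}z)\end{pmatrix},
\qquad M=\begin{pmatrix}A&B\\C&D\end{pmatrix},
\]
where the monodromy matrix $M$ obeys Cramer's rule in the form $\big(D(z),-B(z)\big)M(qz)=\big(\Delta(z),0\big)$.
Then
\[
A(z)Q(z)+B(z)P(z)=Q(q^{-1}z),\qquad D(z)Q(z)-B(z)P(z)=\Delta(z)Q(qz),
\]
and the sum of these equations is a TQ relation.
The principle that components of solutions of such systems satisfy Baxter's equation was put forward by Chervov and Talalaev, see \cite[Sec.~6.3]{CT06} and \cite{CF07}.

Our observation is that the open Q-operator has such a companion.
It is a weighted sum along the diagonal of an infinite matrix, and the companion is the same sum along the first subdiagonal.
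The resulting system, Theorem \ref{thm:system}, follows from two local identities and one shift of a summation index.
Cramer's rule is supplied by Sklyanin's quantum determinant, which does not involve $W$.
The proof uses no quantum groups, exact sequences, crossing unitarity, reflection equations or commutativity of transfer matrices.

Section \ref{sec:local} sets up the local operators and Section \ref{sec:fusion} proves the two local identities.
In Section \ref{sec:global} we define the Q-operator and its companion, prove that they converge and derive the system.
The TQ relation is Theorem \ref{thm:TQ}, which covers the whole parameter range of \cite[Thm.~5.3]{VW20}.
The only fact that we quote without proof is the Yang-Baxter equation for the six-vertex R-matrix.

\section{R-matrices, L-operators and K-matrices}\label{sec:local}

Fix an integer $N\ge0$ and $q,\xi,\txi,t_1,\ldots,t_N\in\C^\times$ with
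\begin{equation}\label{range}
|q|<1,\qquad |\xi\txi|<|q|^{2N}.
\end{equation}
Spectral parameters lie in $\C^\times$.
Let $V$ have basis $(v^0,v^1)$, let $W$ have basis $(w^j)_{j\ge0}$, and put $w^{-1}=0$.
The \emph{weight} of a tensor product of basis vectors is the sum of its superscripts.
We write operators on $W\ot V$ as $2\times2$ matrices over $\End(W)$, and use subscripts to indicate the tensor factors on which an operator acts.
The operators $R$, $L$, $K$ and $\wt K$ below are those of \cite{VW20}, with the parameter $r$ of that paper equal to~$1$.

\subsection{Bulk operators}

In the lexicographically ordered basis of $V\ot V$, the six-vertex R-matrix is
\[
R(u)=\begin{pmatrix}\al(u)&0&0&0\\0&\be(u)&\ga(u)&0\\0&\ga(u)&\be(u)&0\\0&0&0&\al(u)\end{pmatrix},
\qquad
\begin{aligned}
\al(u)&=1-q^2u^2,\\ \be(u)&=q(1-u^2),\\ \ga(u)&=(1-q^2)u.
\end{aligned}
\]
It satisfies $R_{12}(u)=R_{21}(u)$, and its entries obey
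\begin{equation}\label{abc}
\al(u)=q^{-1}\be(u)+u\ga(u)=q\be(u)+u^{-1}\ga(u).
\end{equation}
Define operators on $W$ by
\[
aw^j=w^{j-1},\qquad kw^j=q^jw^j,\qquad ew^j=(q^{j+1}-q^{-j-1})w^{j+1},\qquad fw^j=-q^{j+1}w^{j-1}.
\]
In the notation of \cite{VW20}, $k=q^D$, $e=-q^{-D}a^\dag$ and $f=-aq^{D+1}$.
The L-operator is
\[
L(u)=\begin{pmatrix}k&ue\\uf&d(u)\end{pmatrix}\in\End(W\ot V),\qquad d(u)=k^{-1}-q^2u^2k.
\]
Both $R$ and $L$ preserve weight.
For $\mc L=R$ and for $\mc L=L$ we have the Yang-Baxter equation
\begin{equation}\label{YBE}
R_{12}(x/y)\,\mc L_{01}(x)\,\mc L_{02}(y)=\mc L_{02}(y)\,\mc L_{01}(x)\,R_{12}(x/y).
\end{equation}
For $\mc L=R$ see \cite[Ch.~9]{Ba82}.
The case $\mc L=L$ is also standard, and we check it in Appendix \ref{app:RLL}.

\subsection{Boundary operators}

The K-matrices on $V$ are
\[
K^V(z)=\diag(\xi z^2-1,\;\xi-z^2),\qquad \wt K^V(z)=\diag(q^2\txi z^2-1,\;\txi-q^2z^2).
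\]
Their counterparts $K^W(z)$ and $\wt K^W(z)$ on $W$ multiply $w^j$ by, respectively,
\begin{equation}\label{KW}
c_j(z)=q^{-j^2}\prod_{i=1}^j(q^{2i}z^2-\xi),\qquad
\tilde c_j(z)=q^{j^2}(-\txi)^j\prod_{i=1}^{j+1}(1-q^{2i}\txi z^2)^{-1}.
\end{equation}
The operator $\wt K^W(z)$ is defined on
\[
\Omega=\{z\in\C^\times \mid q^{2i}\txi z^2\ne1\text{ for all }i\ge1\}.
\]
If $q^{-1}z\in\Omega$, then $z$ and $qz$ also lie in $\Omega$.

\section{Fusion}\label{sec:fusion}

We label the space $W$ by $0$, and two copies of $V$ by $b$ and $n$.
Put
\[
\ka=\begin{pmatrix}1\\-qa\end{pmatrix}:W\to W\ot V_b,\qquad G=\diag(1,q)\in\End(V).
\]

\begin{lemma}\label{lem:local}
We have
\begin{align}
R_{bn}(u)\,L_{0n}(u)\,\ka&=\al(u)\,\ka\,L_{0n}(q^{-1}u)\,G_n,\label{bulk}\\
K^V_b(z)\,L_{0b}(z^2)\,K^W_0(z)\,\ka&=(\xi z^2-1)\,\ka\,K^W(q^{-1}z)\,k.\label{boundary}
\end{align}
\end{lemma}

\begin{proof}
Since $-qak=f$ and $-qae=d(1)$, the matrix $L(1)$ is the product of the column $\ka$ and the row $(k,e)$.
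As $k$ is invertible, $L(1)$ and $\ka$ have the same image.
By \eqref{YBE},
\[
R_{bn}(u)L_{0n}(u)L_{0b}(1)=L_{0b}(1)L_{0n}(u)R_{bn}(u),
\]
so both sides of \eqref{bulk} take values in the image of $\ka$.
It is therefore enough to compare their components along $v^0\in V_b$.
Using $-qka=q^{-1}f$ and $ea=k-k^{-1}$, on the left we find the following matrix in the space $n$, where $\al,\be,\ga$ are evaluated at $u$:
\[
\begin{pmatrix}\al&0\\0&\be\end{pmatrix}L(u)-q\begin{pmatrix}0&0\\ \ga&0\end{pmatrix}L(u)\,a
=\begin{pmatrix}\al k&\al ue\\(u\be+q^{-1}\ga)f&\;(\be+qu\ga)k^{-1}-(q^2u^2\be+qu\ga)k\end{pmatrix}.
\]
By \eqref{abc} the second row is $\al\cdot\big(q^{-1}uf,\;q\,d(q^{-1}u)\big)$.
The matrix is thus $\al L(q^{-1}u)G$, which proves \eqref{bulk}.

Both sides of \eqref{boundary} send $w^0$ to $(\xi z^2-1)\,w^0\ot v^0$.
For $j\ge1$, \eqref{KW} gives
\[
c_j(z)=q^{1-2j}(q^{2j}z^2-\xi)\,c_{j-1}(z),\qquad c_j(q^{-1}z)=q^{1-2j}(z^2-\xi)\,c_{j-1}(z).
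\]
By the first formula,
\begin{align*}
L(z^2)\begin{pmatrix}c_j(z)w^j\\-qc_{j-1}(z)w^{j-1}\end{pmatrix}
&=q^{1-j}c_{j-1}(z)\begin{pmatrix}\big[(q^{2j}z^2-\xi)+z^2(1-q^{2j})\big]w^j\\
-q\big[z^2(q^{2j}z^2-\xi)+1-q^{2j}z^4\big]w^{j-1}\end{pmatrix}\\
&=q^{1-j}c_{j-1}(z)\begin{pmatrix}(z^2-\xi)\,w^j\\-q(1-\xi z^2)\,w^{j-1}\end{pmatrix}.
\end{align*}
By the second, $K^V(z)$ maps this vector to $(\xi z^2-1)\,q^jc_j(q^{-1}z)\,\ka w^j$, as required.
\end{proof}

\begin{rmk}
Obtaining an invariant subspace from a degenerate point of the Yang-Baxter equation is the fusion idea of \cite{KRS81}.
Up to conventions, Lemma \ref{lem:local} consists of the transposes of two of the six fusion relations in \cite[Sec.~3]{VW20}, namely those for the map $\tau$ in the bulk and at the right boundary.
\end{rmk}

\section{The Q-operator and its companion}\label{sec:global}

\subsection{Monodromy matrices}

Let $(\mc L,\mc K)$ be $(R,K^V)$ or $(L,K^W)$.
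The double-row monodromy matrix is
\[
\mc M_0(z)=\mc L_{01}(t_1z)\cdots\mc L_{0N}(t_Nz)\,\mc K_0(z)\,\mc L_{0N}(z/t_N)\cdots\mc L_{01}(z/t_1).
\]
In the two cases we denote it by $\mc M^V(z)\in\End(V\ot V^{\ot N})$ and $\mc M^W(z)\in\End(W\ot V^{\ot N})$.
Following Sklyanin \cite{Sk88}, two of these can be interleaved.
With $F_n(t)=R_{bn}(tz)\mc L_{0n}(ty)$, we have in both cases
\begin{equation}\label{interleave}
\mc M^V_b(z)\mc L_{0b}(yz)\mc M_0(y)
=F_1(t_1)\cdots F_N(t_N)\,K^V_b(z)\mc L_{0b}(yz)\mc K_0(y)\,F_N(t_N^{-1})\cdots F_1(t_1^{-1}).
\end{equation}
Indeed, \eqref{YBE} reverses the product $R_{b1}(z/t_1)\mc L_{0b}(yz)\mc L_{01}(t_1y)$ in the middle of the left-hand side.
Its outer factors then move outwards, past operators acting on other spaces, to complete $F_1(t_1)$ and $F_1(t_1^{-1})$.
Between these stands the left-hand side for the sites $2,\ldots,N$, so \eqref{interleave} follows by induction.

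Put $Z(x)=\diag(x,1)^{\ot N}\in\End(V^{\ot N})$ and
\[
\la(z)=q^{2N}(\xi z^2-1)\prod_{n=1}^N(1-q^2t_n^2z^2)(1-q^2t_n^{-2}z^2).
\]

\begin{lemma}\label{lem:row}
We have
\begin{equation}\label{row}
\mc M^V_b(z)\,L_{0b}(z^2)\,\mc M^W_0(z)\,\ka=\la(z)\,\ka\,\mc M^W_0(q^{-1}z)\,k\,Z(q^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Take \eqref{interleave} with $\mc L=L$ and $y=z$, multiply by $\ka$ on the right, and move $\ka$ to the left by Lemma \ref{lem:local}.
This produces the scalar $q^{-2N}\la(z)$ and the factors of $\mc M^W_0(q^{-1}z)$, with $kG_1\cdots G_N$ inserted after $K^W(q^{-1}z)$ and $G_1\cdots G_N$ at the right end.
The operator $kG_1\cdots G_N$ multiplies vectors of weight $m$ by $q^m$, so it can be moved to the right end too.
Finally, $(G_1\cdots G_N)^2=q^{2N}Z(q^{-2})$.
\end{proof}

\subsection{Definitions and convergence}

Define entries in $\End(V^{\ot N})$ by
\[
\mc M^V(z)=\begin{pmatrix}A(z)&B(z)\\C(z)&D(z)\end{pmatrix},\qquad
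\mc M^W(z)(w^j\ot v)=\sum_i w^i\ot \mc M^W(z)_{ij}\,v,
\]
and put
\[
X_j(z)=\mc M^W(z)_{jj}\,Z(z^2),\qquad Y_j(z)=\mc M^W(z)_{j+1,j}\,Z(z^2),\qquad X_{-1}=Y_{-1}=0.
\]

\begin{defn}
The \emph{transfer matrix} is
\begin{equation}\label{T}
\mc T^V(z)=\Tr_V\wt K^V(z)\mc M^V(z)=(q^2\txi z^2-1)A(z)+(\txi-q^2z^2)D(z).
\end{equation}
For $z\in\Omega$, the \emph{Q-operator} and its \emph{companion} are
\begin{equation}\label{QP}
\mc Q(z)=\sum_{j\ge0}\tilde c_j(z)X_j(z),\qquad \mc P(z)=\sum_{j\ge0}\tilde c_j(z)Y_j(z).
\end{equation}
\end{defn}

Each $\mc M^W(z)_{jj}$ preserves weight and so commutes with $Z(z^2)$.
Hence $\mc Q(z)$ is equal to $Z(z^2)\Tr_W\wt K^W(z)\mc M^W(z)$, which is the Q-operator of \cite{VW20}.

\begin{lemma}\label{lem:conv}
The series \eqref{QP} converge absolutely and locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
All estimates are for $j\to\infty$ and are locally uniform in $z$.
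By \eqref{KW} and $|q|<1$,
\[
c_j(z)=O\big(|q|^{-j^2}|\xi|^j\big),\qquad \tilde c_j(z)=O\big(|q|^{j^2}|\txi|^j\big).
\]
Apply $\mc M^W(z)$ to $w^j\ot v$, where $v$ is a basis vector of $V^{\ot N}$ of weight $m$.
Consider the term in which the state of $V^{\ot N}$ between the two rows of L-operators is a given basis vector, of weight $m'$.
The index in $W$ stays within $2N$ of $j$, so the entries in the first column of $L$ are $O(|q|^j)$ and those in the second column are $O(|q|^{-j})$.
The two rows therefore contribute $O(|q|^{(N-2m)j})$ and $O(|q|^{(N-2m')j})$.
By conservation of weight, $K^W(z)$ contributes
\[
c_{j+m-m'}(z)=O\big(|q|^{-j^2-2(m-m')j}|\xi|^j\big).
\]
The product of the three is $O(|q|^{-j^2+(2N-4m)j}|\xi|^j)$.
Since $m\le N$, the $j$-th terms in \eqref{QP} are $O(|q^{-2N}\xi\txi|^j)$, and \eqref{range} applies.
\end{proof}

\subsection{The first-order system}

\begin{thrm}\label{thm:system}
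If $q^{-1}z\in\Omega$, then
\begin{equation}\label{system}
\mc M^V(z)\begin{pmatrix}(1-\txi z^2)\,\mc Q(z)\\(\txi-q^2z^2)\,\mc P(z)\end{pmatrix}
=(1-\txi z^2)\,\la(z)\begin{pmatrix}\mc Q(q^{-1}z)\\-q\,\mc P(q^{-1}z)\end{pmatrix}.
\end{equation}
\end{thrm}

\begin{proof}
Written out in the space $b$,
\[
L_{0b}(z^2)\mc M^W_0(z)\ka=\begin{pmatrix}k\mc M^W(z)-qz^2e\mc M^W(z)a\\ z^2f\mc M^W(z)-q\,d(z^2)\mc M^W(z)a\end{pmatrix}.
\]
So the $(j,j)$ entry of \eqref{row} with respect to $W$, multiplied on the right by $q^{-j}Z(z^2)$, reads
\begin{equation}\label{termwise}
\mc M^V(z)\begin{pmatrix}X_j(z)+qz^2(q^{-2j}-1)X_{j-1}(z)\\-q^2z^2Y_j(z)-q(q^{-2j}-q^2z^4)Y_{j-1}(z)\end{pmatrix}
=\la(z)\begin{pmatrix}X_j(q^{-1}z)\\-qY_j(q^{-1}z)\end{pmatrix}.
\end{equation}
Multiply \eqref{termwise} by $\om_j=(1-\txi z^2)\,\tilde c_j(q^{-1}z)$ and sum over $j\ge0$.
On the right we obtain the right-hand side of \eqref{system}.
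For the left, \eqref{KW} gives
\[
\om_j=(1-q^{2j+2}\txi z^2)\,\tilde c_j(z),\qquad \om_{j+1}=-q^{2j+1}\txi\,\tilde c_j(z).
\]
Hence the total coefficients of $X_j(z)$ and of $Y_j(z)$ are
\begin{align*}
\om_j+qz^2(q^{-2j-2}-1)\,\om_{j+1}&=(1-\txi z^2)\,\tilde c_j(z),\\
-q^2z^2\om_j-q(q^{-2j-2}-q^2z^4)\,\om_{j+1}&=(\txi-q^2z^2)\,\tilde c_j(z),
\end{align*}
which gives the left-hand side of \eqref{system}.
Each of the four summands here is a bounded multiple of $\tilde c_j(z)$, so Lemma \ref{lem:conv} justifies the rearrangement.
\end{proof}

\section{The TQ relation}

\subsection{The Sklyanin determinant}

The next statement is one row of Sklyanin's formula for the inverse of $\mc M^V$, see \cite{Sk88} and \cite[Prop.~2.1]{Ni12}.
We prove it in the present normalization.
Put
\begin{align*}
\wt D(z)&=(1-q^2z^4)D(z)-(1-q^2)z^2A(z),\\
\mu(z)&=(1-z^4)(\xi-q^2z^2)\prod_{n=1}^N(1-t_n^2z^2)(1-t_n^{-2}z^2).
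\end{align*}

\begin{lemma}[Sklyanin]\label{lem:det}
We have
\begin{equation}\label{Cramer}
\big(q\wt D(z),\;-(1-q^4z^4)B(z)\big)\,\mc M^V(qz)=\big(q\,\mu(z)\la(qz),\;0\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=(0,1,-1,0)$, a linear form on $V_b\ot V_0$.
Since $R(q^{-1})=(q-q^{-1})s^{\mathrm t}s$, the Yang-Baxter equation gives $sR_{bn}(u)R_{0n}(qu)=\Lambda s$ for some $\Lambda\in\End(V_n)$.
This $\Lambda$ is a scalar: it is diagonal by conservation of weight, and exchanging $v^0$ and $v^1$ in all factors fixes $R$ and negates $s$.
Evaluating on $v^0\ot v^1\ot v^0$ gives
\[
\Lambda=\al(u)\be(qu)-\ga(u)\ga(qu)=q(1-u^2)(1-q^4u^2).
\]
Next, with $A,B,C,D$ evaluated at $z$ and $\al,\be,\ga$ at $qz^2$,
\begin{equation}\label{sMR}
s\,\mc M^V_b(z)R_{0b}(qz^2)=(-\al C,\;\be A-\ga D,\;\ga A-\be D,\;\al B).
\end{equation}
With $K^V$ in place of $\mc M^V$, this row is $q(1-z^4)\,(0,\;q^2\xi z^2-1,\;q^2z^2-\xi,\;0)$.
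Hence
\[
s\,K^V_b(z)R_{0b}(qz^2)K^V_0(qz)=q(1-z^4)(\xi-q^2z^2)(q^2\xi z^2-1)\,s.
\]
Thus $s$ passes through every factor on the right of \eqref{interleave}, taken with $\mc L=R$ and $y=qz$.
Collecting the scalars, we get
\[
s\,\mc M^V_b(z)R_{0b}(qz^2)\mc M^V_0(qz)=q\,\mu(z)\la(qz)\,s.
\]
By \eqref{sMR}, the last two components of this identity are \eqref{Cramer} multiplied by $-1$.
\end{proof}

\subsection{Elimination of the companion}

The coefficients of the TQ relation are
\begin{align*}
p_+(z)&=(1-z^4)(\txi-q^2z^2)(\xi-q^2z^2)\prod_{n=1}^N(1-t_n^2z^2)(1-t_n^{-2}z^2),\\
p_-(z)&=q^{2N}(1-q^4z^4)(1-\txi z^2)(1-\xi z^2)\prod_{n=1}^N(1-q^2t_n^2z^2)(1-q^2t_n^{-2}z^2).
\end{align*}
That is, $p_+(z)=(\txi-q^2z^2)\mu(z)$ and $p_-(z)=-(1-q^4z^4)(1-\txi z^2)\la(z)$.

\begin{thrm}[The TQ relation of Vlaar and Weston]\label{thm:TQ}
Assume \eqref{range}. For every $z$ with $q^{-1}z\in\Omega$,
\begin{equation}\label{TQ}
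(1-q^2z^4)\,\mc T^V(z)\,\mc Q(z)=p_+(z)\,\mc Q(qz)+p_-(z)\,\mc Q(q^{-1}z).
\end{equation}
\end{thrm}

\begin{proof}
Both sides are continuous in $z$ by Lemma \ref{lem:conv}, so we may assume $\la(qz)\ne0$.
The first row of \eqref{system} gives
\[
p_-(z)\,\mc Q(q^{-1}z)=-(1-q^4z^4)\Big((1-\txi z^2)A(z)\mc Q(z)+(\txi-q^2z^2)B(z)\mc P(z)\Big).
\]
Now take \eqref{system} at $qz$ and multiply it on the left by the row $\big(q\wt D(z),-(1-q^4z^4)B(z)\big)$.
Using \eqref{Cramer}, cancelling $q(1-q^2\txi z^2)\la(qz)$ and multiplying by $\txi-q^2z^2$, we get
\[
p_+(z)\,\mc Q(qz)=(\txi-q^2z^2)\Big(\wt D(z)\mc Q(z)+(1-q^4z^4)B(z)\mc P(z)\Big).
\]
In the sum of these two equations $\mc P(z)$ cancels.
What remains on the right is $\mc Q(z)$ multiplied on the left by
\begin{multline*}
(\txi-q^2z^2)\wt D(z)-(1-q^4z^4)(1-\txi z^2)A(z)\\
=(1-q^2z^4)\Big((q^2\txi z^2-1)A(z)+(\txi-q^2z^2)D(z)\Big).
\end{multline*}
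By \eqref{T} this is $(1-q^2z^4)\mc T^V(z)$.
\end{proof}

\begin{rmk}\label{rmk:order}
The relation also holds with $\mc T^V(z)$ and $\mc Q(z)$ in the opposite order.
Rescale the $w^j$ so that the matrices of $e$ and $f$ are transposes of each other, which does not change $\mc Q(z)$.
Then $R$, $L$ and the K-matrices are all symmetric, so transposing $\mc T^V(z)$ or $\mc Q(z)$ amounts to inverting every $t_n$.
This inversion fixes $p_\pm(z)$, and the claim follows by transposing \eqref{TQ}.
\end{rmk}

\section{Discussion}

In the derivation by a short exact sequence, the two terms on the right of \eqref{TQ} come from a subspace and a quotient of $W\ot V$, and each needs its own fusion relations.
Here both come from the single equation \eqref{system}, read at $z$ and at $qz$.
The operator $\wt K^W$ enters the algebra only through its eigenvalues, which are the weights that sum \eqref{termwise} to a closed system.

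The commutativity of $\mc Q(y)$ and $\mc T^V(z)$ for $y\ne z$ is a separate result, \cite[Thm.~5.1]{VW20}, which we have neither used nor reproved; the case $y=z$ follows from Remark \ref{rmk:order}.
Our argument is also independent of the polynomiality and commutativity conjecture stated in that paper.

\appendix

\section{The Yang-Baxter equation for the L-operator}\label{app:RLL}

We verify \eqref{YBE} for $\mc L=L$ from the relations
\begin{equation}\label{osc}
ke=qek,\qquad fk=qkf,\qquad [e,f]=q(q^2-1)k^2,
\end{equation}
which are immediate on the basis $(w^j)$.
Let $L_{im}$ and $L'_{im}$ be the entries of $L(x)$ and $L(y)$.
Evaluate $\al,\be,\ga$ at $u=x/y$, and write $\bar\imath=1-i$ and $\bar m=1-m$.
The sixteen entries of \eqref{YBE} reduce to the following, for $i,m\in\{0,1\}$:
\begin{align}
[L_{im},L'_{im}]&=0,\label{A1}\\
\be\,[L_{im},L'_{\bar\imath\bar m}]&=\ga\,(L'_{\bar\imath m}L_{i\bar m}-L_{\bar\imath m}L'_{i\bar m}),\label{A2}\\
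\be L_{im}L'_{\bar\imath m}+\ga L_{\bar\imath m}L'_{im}&=\al L'_{\bar\imath m}L_{im},\label{A3}\\
\be L'_{i\bar m}L_{im}+\ga L'_{im}L_{i\bar m}&=\al L_{im}L'_{i\bar m}.\label{A4}
\end{align}
Equation \eqref{A1} is clear.
Both sides of \eqref{A2} vanish if $i=m$, and otherwise both are equal to $(-1)^iq^2\ga\,(x^2-y^2)k^2$.
Put $\epsilon_1=q^{-1}\be+u\ga-\al$ and $\epsilon_2=q\be+u^{-1}\ga-\al$.
For $(i,m)=(0,0),(1,0),(0,1),(1,1)$, the two sides of \eqref{A3} differ by
\[
\epsilon_1\,yfk,\qquad \epsilon_2\,xkf,\qquad x(\epsilon_2k^{-1}-q^2y^2\epsilon_1k)\,e,\qquad ye\,(\epsilon_1k^{-1}-q^2x^2\epsilon_2k),
\]
respectively, and $\epsilon_1=\epsilon_2=0$ by \eqref{abc}.
Finally, reversing all products and exchanging $e$ with $f$ preserves \eqref{osc} and turns the equations \eqref{A3} into the equations \eqref{A4}.

\end{document}
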